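# Restoring locality to a thermal photon fluid by screening with incoherent light

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heat diffusion makes the photon-photon interaction in an absorbing liquid as long-ranged as the cell is wide. Elliptical beams were proposed to shorten it. We show that their transverse profile can reduce the long-wavelength nonlocal length by at most a factor √2, and that a second, spatially incoherent beam removes this limit. We prove that this beam screens the interaction, in thermal steady state and for disturbances of any amplitude. The resulting nonlocal length is the same in all directions and can be made arbitrarily small. The coherent beam can then reproduce any finite stretch of local Gross-Pitaevskii dynamics, including vortex nucleation, to any accuracy. We also give an angular spectrum for which, at finite intensity, a weak smooth obstacle feels no drag up to the full speed of sound.

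A laser beam in a self-defocusing medium evolves like a two-dimensional Bose gas, with propagation distance acting as time [1]. Absorbing liquids provide a strong nonlinearity at low power, but heat spreads the interaction over a length σ comparable to the cell size. Excitations shorter than σ then behave as massive particles rather than sound [2].

Vocke *et al.* [3] observed vortex nucleation in such a fluid using an elliptical beam. They attributed it to a reduction of the nonlocal length from 1 cm to about 110 μm. Their argument is approximate, applies to a narrow strip, and gives a critical velocity near half the sound speed. A wide fluid was later obtained by measuring before the heat had spread [4]. This gave 166 μm after 200 ms, but the length keeps growing as the square root of the elapsed time. Thin microcavities also have a short range [5]. We know of no earlier scheme that gives a wide bulk cell a short-range response in steady state.

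Here we obtain such a response by shaping the angular spectrum of the light. A diffuse beam is pushed out of the regions heated by the coherent beam, and the heating it no longer supplies there cancels the long-range interaction. We prove this for the full nonlinear propagation equations, with an error bound and a nonlocal length that can be reduced without limit.

The mechanism is Debye screening, with the diffuse and coherent beams playing the roles of electrons and ions. The analogy between incoherent light and plasmas, including Landau damping and a Debye length, is established [6,7]. Related rigorous results treat collisional plasmas [8] and interactions mediated by a dense Fermi gas [9]. Our contribution is the use of screening to make a thermal photon fluid local, together with a proof that needs no collisions.

***Photon fluids:*** We use the paraxial model of Ref. [3], neglecting attenuation and heat flow along $z$. Let $k$ be the wavenumber in the medium, $n_0$ the index, $\alpha$ the absorption, $\beta<0$ the thermo-optic coefficient and $\kappa$ the thermal conductivity. With $t=z/k$ and $\Phi=-k^2\Delta n/n_0$,

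$$i\partial_t\psi=(H+\Phi)\psi,\qquad \mathcal L\Phi=\rho, \tag{1}$$

where $H=-\nabla^2/2$ and $\mathcal L=-\nabla^2+\sigma^{-2}$. The density $\rho=|\psi|^2$ is the intensity multiplied by $k^2\alpha|\beta|/(n_0\kappa)$. Finite σ gives the distributed loss model of Ref. [3]. Taking $\sigma=\infty$ with $\Phi=0$ on the walls gives the actual heat equation in a cooled cell.

***Thermal, nonlocal nonlinearity:*** We first ask what an elongated beam can achieve. Take any transverse profile $\rho(y)\ge0$ and modulate it by $\cos Kx$. Equation (1) gives a potential $\Phi_K(y)\cos Kx$ with

$$\Phi_K(y)=\int\frac{e^{-q|y-y'|}}{2q}\,\rho(y')\,dy',\qquad q=\sqrt{K^2+\sigma^{-2}}.$$

The exponential decreases with $q$, so at every $y$

$$\frac{\Phi_K(y)}{\Phi_0(y)}\le\frac1{\sqrt{1+\sigma^2K^2}}. \tag{2}$$

Equality is approached for a thin beam. A Lorentzian $1/(1+\bar\sigma^2K^2)$ that describes this response at small $K$ must therefore have $\bar\sigma\ge\sigma/\sqrt2$. For σ = 1 cm and $K=1\ \mathrm{mm}^{-1}$, Eq. (2) is below 0.1, whereas a 110-μm Lorentzian gives 0.99.

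The reduction in Ref. [3] assumes that the temperature varies across the beam on the scale of the waist. At small $K$ it extends over $1/q$ instead. This does not call the observed vortices into question, but a short-range interaction requires another mechanism.

***Screening by a diffuse beam:*** Consider a square cell with reflecting walls held at fixed temperature, and choose units in which its side is π. The light and Φ vanish on the walls, and $0<\sigma\le\infty$. The modes of $H$ are

$$e_p=\tfrac2\pi\sin(p_1x)\sin(p_2y),\qquad \epsilon_p=p^2/2,\qquad p_1,p_2=1,2,\dots$$

Together with ψ we launch these modes, incoherent with each other and with ψ, with powers

$$f_p=\frac{2\pi}{\ell^2}\,e^{-\epsilon_p/P^2}. \tag{3}$$

This is diffuse light with a Gaussian angular spectrum of width $P$. Its density $\nu_0=\sum f_pe_p^2$ equals $P^2/\ell^2$ away from the walls.

The slow thermal response sees only the sum of the intensities [10]. We assume that a fixed graded index, $-\mathcal L^{-1}(\nu_0+\langle\rho\rangle)$, cancels the static thermal lens of the two beams. Here $\langle\cdot\rangle$ is the cell average, and we write $\Pi w=w-\langle w\rangle$. Discarding a global phase,

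$$\begin{gathered}
i\partial_t\psi=(H+U)\psi,\qquad i\partial_tu_p=(H+U)u_p,\qquad u_p(0)=e_p,\\
U=\Pi(V+\Phi),\qquad \mathcal L\Phi=\Pi\rho+\nu-\nu_0,\qquad \nu=\sum_pf_p|u_p|^2 .
\end{gathered}\tag{4}$$

The real potential $V(\mathbf r,t)$ is an obstacle that acts on both beams. A tilted obstacle moves through the fluid.

Define the operator

$$J=\ell^{-2}\,\Pi G\,\Pi,\qquad G=(\mathcal L+\ell^{-2}\Pi)^{-1}.$$

The function $\ell^2J\rho$ solves $(-\nabla^2+\bar\sigma^{-2})\,\ell^2J\rho=\rho+\text{const}$, with

$$\bar\sigma=\frac{\sigma\ell}{\sqrt{\sigma^2+\ell^2}}. \tag{5}$$

Apart from a constant and a wall layer of thickness $\bar\sigma$, it is therefore the isotropic Lorentzian response of range $\bar\sigma$. Equation (5) has the form proposed in Ref. [3], with the beam waist replaced by a length ℓ that is unrelated to the size of the fluid.

Below, $\|\cdot\|$ is the $L^2$ norm, and $H^2$ is the space of functions with two square-integrable derivatives.

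**Theorem 1.** *Fix $\ell>0$ and $t_*>0$. Let $\psi(0)\in H^2$ vanish on the walls and let $V\in C^1([0,t_*];H^2)$, both of any size. For every $P\ge1$, Eqs. (4) have a unique solution on $[0,t_*]$, and*

$$U=(\Pi-J)V+\ell^2J\rho+\partial_tS+R,\qquad \|S\|_{H^2}+\|R\|_{H^2}\le CP^{-1/2}. \tag{6}$$

*Let $\bar\psi$ have the same input as ψ and solve*

$$i\partial_t\bar\psi=\big[H+(\Pi-J)V+\ell^2J|\bar\psi|^2\big]\bar\psi. \tag{7}$$

*Then, on $[0,t_*]$,*

$$\|\psi-\bar\psi\|\le CP^{-1/2},\qquad \max|\psi-\bar\psi|\le CP^{-1/4}. \tag{8}$$

*The constants are independent of $P$ and σ. For static $V$, the constant in Eq. (6) is also independent of $t_*$.*

The term $\partial_tS$ allows for rapid plasma oscillations, which need not be small but average out during propagation. The input need not be matched to the screening cloud. All proofs are in the Appendix.

***Superfluidity and vortices:*** Since ℓ is free, the nonlocality can be removed altogether. Let Ψ solve the local Gross-Pitaevskii equation, written up to a global phase as

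$$i\partial_t\Psi=\big[H+\Pi(W+|\Psi|^2)\big]\Psi. \tag{9}$$

The input $\Psi(0)$ and the obstacle $W$ are arbitrary, with the regularity required in Theorem 1.

**Theorem 2.** *Fix σ and let $\ell\le1$. In Eqs. (4) take $\psi(0)=\Psi(0)/\ell$ and $V=W+\ell^{-2}\mathcal L^{-1}\Pi W$. Then, on $[0,t_*]$,*

$$\max|\ell\psi-\Psi|\le C\ell^{1/2}+C_\ell P^{-1/4}, \tag{10}$$

*where $C$ is independent of ℓ and $P$, and $C_\ell$ is independent of $P$.*

The extra term in $V$ compensates for the screening of the obstacle. Choosing ℓ small and then $P$ large makes the error as small as we wish.

Wherever $|\Psi|$ exceeds this error, ψ has no zeros, and the two fields have the same winding number on every closed curve in that region. Each quantized vortex that an obstacle sheds in the local superfluid [11] is therefore also shed in the thermal fluid. This holds even for $\sigma=\infty$.

At finite $P$, diffuse light generally absorbs sound by Landau damping [6]. A different spectrum eliminates this loss for weak perturbations. Consider an unbounded uniform fluid of density $\rho_0$, with a diffuse beam of density $\nu_0=P^2/\ell^2$ and spectrum

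$$f(\mathbf p)=\frac{\nu_0}{2\pi P\sqrt{P^2-p^2}},\qquad p<P. \tag{11}$$

Its projection on every direction is flat, as in the water-bag model of plasma physics.

**Theorem 3.** *Suppose that $9\rho_0\le\nu_0$ and $8\rho_0\ell^4\le1$. Then the linearized fluid has no exponentially growing modes and carries undamped sound. The sound speed $c_s<P$ is given by*

$$\frac{\rho_0}{c_s^2}=\frac1{\sigma^2}+\frac{\nu_0}{P^2-c_s^2}. \tag{12}$$

*An obstacle whose Fourier components lie in $K\le4P/3$ feels no drag, to second order in its strength, at any speed below $c_s$ and in any direction.*

For such obstacles the Landau critical velocity is the full sound speed.

***Experimental parameters:*** For a diffuse beam of intensity $I_d$ and rms angle $\theta=P/k$,

$$\ell=\theta\sqrt{\frac{n_0\kappa}{\alpha|\beta|I_d}}.$$

The methanol-graphene medium of Ref. [3] has $n_0\kappa/(\alpha|\beta|)=190$ W. At the 6.8 W/cm² used there, θ = 2 mrad gives ℓ ≈ 106 μm and $P\ell\approx3.3$. A hundredfold higher intensity gives 33 μm at the same $P\ell$.

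Locality has practical costs. In these two examples, the nonlinear length $k/c_s^2$ allowed by Theorem 3 is at least 1.4 m and 14 cm, respectively. In the first, a 1-cm cell needs a compensating index contrast of about $3.5\times10^{-3}$. These figures only indicate scales, since we have not evaluated the constants in Theorems 1 and 2.

***Conclusions:*** The transverse profile of an elongated beam leaves the long-wavelength thermal response essentially as nonlocal as before. A diffuse beam shortens it by any desired factor, in both transverse directions and in steady state, and recovers the full nonlinear dynamics of a local superfluid.

The nonlinear results are asymptotic statements about the paraxial model with the Gaussian spectrum (3). The exact absence of drag at finite intensity is a linear-response result for the spectrum (11). Convection and attenuation would have to be controlled in an experiment.

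## Appendix

Constants $C$ may change from line to line. For operators, $\|\cdot\|_2$ is the Hilbert-Schmidt norm and $X_{pq}=\langle e_p,Xe_q\rangle$. We use the following standard inequalities on the square:

- Ladyzhenskaya: $\|w\|_{L^4}^2\le C\|w\|\,\|\nabla w\|$ if $w$ vanishes on the walls.
- Agmon: $\max|w|^2\le C\|w\|\,\|w\|_{H^2}$.
- Brezis-Gallouet [12]: $\max|w|^2\le C\ln(e+\|w\|_{H^2})$ on bounded sets of $H^1$.

Multiplication by an $H^2$ function is bounded on the domain of $H$. The operators $\mathcal L^{-1}$ and $G$ map $L^2$ to $H^2$, with bounds uniform in σ. Pairing $(\mathcal L+\ell^{-2}\Pi)w=\Pi w'$ with $w$ gives $\ell^{-2}\|\Pi w\|\le\|w'\|$, so $0\le J\le1$.

***The background.*** The method of images gives $\nu_0=(P^2/\ell^2)\,h(x)h(y)$, where

$$h(x)=\sum_{j\in\mathbb Z}\left[e^{-2P^2(j\pi)^2}-e^{-2P^2(x+j\pi)^2}\right].$$

The Dirichlet heat kernel lies between zero and the free one, so $0\le h\le1$. The formula also gives $\int_0^\pi(1-h)\,dx\le\sqrt{\pi/2}/P$. Hence

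$$\nu_0\le P^2/\ell^2,\qquad \|P^{-2}\nu_0-\ell^{-2}\|\le CP^{-1/2}. \tag{A1}$$

***Energy bound.*** Duhamel's formula is a contraction for short times in the norm $(\|\psi\|_{H^2}^2+\sum f_p\|u_p\|_{H^2}^2)^{1/2}$. The resulting unique solution continues as long as $\|U\|_{H^2}$ stays bounded, which we now show. We use the relative-entropy form of the energy-Casimir method [13].

The $u_p$ remain an orthonormal basis, so the rows and columns of $m_{pq}=|\langle e_q,u_p\rangle|^2$ each sum to one. Put $b_p=\sqrt{f_p}$ and

$$B=\sum b_p|u_p\rangle\langle u_p|,\qquad B_0=B(0),\qquad D=B-B_0 .$$

Then $\langle e_q,Du_p\rangle=(b_p-b_q)\langle e_q,u_p\rangle$. Since $\epsilon_q-\epsilon_p=P^2\ln(f_p/f_q)$, the kinetic energy gained by the diffuse beam is

$$Q=\sum_{p,q}m_{pq}f_p(\epsilon_q-\epsilon_p)=P^2\sum_{p,q}m_{pq}\,\eta(f_p,f_q),$$

where $\eta(a,b)=a\ln(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$. Therefore

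$$Q\ge P^2\|D\|_2^2. \tag{A2}$$

The function $\nu-\nu_0$ is the diagonal of $BD+DB_0$, and $\|B\|_2=\|B_0\|_2\le\pi P/\ell$. It follows that $\int|\nu-\nu_0|\le2\pi\sqrt Q/\ell$.

The total energy

$$\mathcal E=\tfrac12\|\nabla\psi\|^2+Q+\tfrac12\langle\Phi,\mathcal L\Phi\rangle+\int V(\rho+\nu-\nu_0)$$

obeys $\dot{\mathcal E}=\int\dot V(\rho+\nu-\nu_0)$, and $\mathcal E(0)\le C$. Thus

$$\tfrac12\|\nabla\psi(t)\|^2+Q(t)\le C+C\sup_{s\le t}\sqrt{Q(s)},$$

which gives

$$\|\nabla\psi\|\le C,\qquad Q\le C,\qquad \|D\|_2\le C/P. \tag{A3}$$

For static $V$ these constants do not depend on time.

Write $\nu-\nu_0=\nu_1+\nu_2$, where $\nu_1$ and $\nu_2$ are the diagonals of $B_0D+DB_0$ and $D^2$. The Cauchy-Schwarz inequality gives $|\nu_1|\le2\sqrt{\nu_0\nu_2}$. Since $\int\nu_2=\|D\|_2^2$, we have $\|\nu_1\|\le C$.

To bound $\nu_2$, consider

$$\operatorname{Tr}DHD=\sum_{p,q} m_{pq}\,\epsilon_q(b_p-b_q)^2 .$$

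Terms with $\epsilon_q\le P^3$ contribute at most $P^3\|D\|_2^2\le CP$. For the others, use $(b_p-b_q)^2\le f_p+f_q$ and Young's inequality $as\le\eta(a,b)+b(e^s-1)$ with $s=\epsilon_q/2P^2$. This gives

$$\epsilon_q(f_p+f_q)\le2P^2\eta(f_p,f_q)+4P^2f_q\,e^{\epsilon_q/2P^2},$$

so these terms contribute at most $2Q+CP^4e^{-P/4}\le C$.

Because $\nu_2=\sum_p|Du_p|^2$, we have $\|\nabla\sqrt{\nu_2}\|^2\le2\operatorname{Tr}DHD\le CP$. Ladyzhenskaya's inequality applied to $\sqrt{\nu_2}$ yields

$$\|\nu_2\|\le CP^{-1/2}. \tag{A4}$$

The source of Φ is now bounded in $L^2$. Hence $\|U\|_{H^2}\le C$, and the solution exists on all of $[0,t_*]$.

***Resonant modes.*** Let φ be real with zero mean, and put $\omega_{pq}=\epsilon_p-\epsilon_q$. We claim that

$$\sum_{p,q}\frac{f_p\,\varphi_{pq}^2}{1+\omega_{pq}^2}\le CP\|\varphi\|^2. \tag{A5}$$

Without the denominator the sum would be of order $P^2$. The gain reflects the small fraction of modes that are resonant.

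For $\mathbf K\in\mathbb Z^2$, let $c_{\mathbf K}=\pi^{-2}\int\varphi\cos(K_1x)\cos(K_2y)$. Then $c_0=0$ and $\sum c_{\mathbf K}^2=\|\varphi\|^2/\pi^2$. The element $\varphi_{pq}$ is a signed sum of four coefficients $c_{\mathbf K}$, with $\mathbf K=(\pm q_1,\pm q_2)-\mathbf p$. For each of them, $|\omega_{pq}|=|\mathbf p\cdot\mathbf K+K^2/2|$. The left side of Eq. (A5) is therefore at most

$$4\sum_{\mathbf K\ne0}c_{\mathbf K}^2\sum_p\frac{f_p}{1+(\mathbf p\cdot\mathbf K+K^2/2)^2}.$$

Suppose $K_1\neq0$; the case $K_2\ne0$ is symmetric. Bound the Gaussian factor in $p_1$ by one. As $p_1$ varies, the values of $\mathbf p\cdot\mathbf K+K^2/2$ are spaced by at least one, so the sum over $p_1$ is at most $2+\pi$. The remaining Gaussian sum over $p_2$ is at most $CP$. This proves Eq. (A5).

***The screening law.*** The equation $i\dot B=[H+U,B]$ can be rearranged as

$$(\omega_{pq}+i)D_{pq}=(b_p-b_q)U_{pq}+i\dot D_{pq}+\big(iD-[U,D]\big)_{pq}. \tag{A6}$$

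For a Hilbert-Schmidt operator $X$, define a real function $A[X]$ with zero mean by requiring

$$\int\varphi\,A[X]=\operatorname{Re}\sum_{p,q}\frac{\varphi_{pq}(b_p+b_q)}{\omega_{pq}+i}\,X_{pq}$$

for all φ as above. Equation (A5) gives $\|A[X]\|\le CP^{1/2}\|X\|_2$. By Eq. (A3), both $A[iD]$ and $A[iD-[U,D]]$ have norm at most $CP^{-1/2}$.

Now insert Eq. (A6) into $\int\varphi\nu_1=\sum\varphi_{pq}(b_p+b_q)D_{pq}$. Use $f_p-f_q=-(f_p+f_q)\tanh s_{pq}$, with $s_{pq}=\omega_{pq}/2P^2$, and the symmetry between $p$ and $q$. The result is

$$\int\varphi\nu_1=-\frac1{P^2}\sum_{p,q}f_p\varphi_{pq}U_{pq}\tau_{pq}+\int\varphi\Big(\partial_tA[iD]+A\big[iD-[U,D]\big]\Big),$$

where

$$\tau_{pq}=\frac{\omega_{pq}^2}{1+\omega_{pq}^2}\,\frac{\tanh s_{pq}}{s_{pq}},\qquad 0\le1-\tau_{pq}\le\frac1{1+\omega_{pq}^2}+|s_{pq}| .$$

With $\tau_{pq}$ replaced by one, the first term is $-P^{-2}\int\nu_0\varphi U$. This replacement makes two errors.

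The error from $1/(1+\omega_{pq}^2)$ is at most $C\|\varphi\|/P$, by the Cauchy-Schwarz inequality and Eq. (A5) applied to both φ and $U$.

For the error from $|s_{pq}|$, note that $\omega_{pq}U_{pq}=[H,U]_{pq}$ and $\|[H,U]e_p\|\le C|p|\,\|U\|_{H^2}$. This error is at most

$$\frac1{2P^4}\Big(\sum_pf_p\|\varphi e_p\|^2\Big)^{1/2}\Big(\sum_pf_p\|[H,U]e_p\|^2\Big)^{1/2}\le\frac{C\|\varphi\|}{P},$$

since $\sum f_p\le CP^2$ and $\sum f_pp^2\le CP^4$.

The function $\nu-\nu_0$ has zero mean, so these test functions determine it. Including Eqs. (A1) and (A4), we obtain

$$\nu-\nu_0=-\ell^{-2}U+\partial_ta_1+a_2,\qquad \|a_1\|+\|a_2\|\le CP^{-1/2}. \tag{A7}$$

Here $a_1=A[iD]$ vanishes at $t=0$, and both $a_1$ and $a_2$ are real with zero mean. Substitution in Eq. (4) gives

$$\Phi=G\,\Pi\big(\rho-\ell^{-2}V+\partial_ta_1+a_2\big).$$

This is Eq. (6), with $S=\ell^2Ja_1$ and $R=\ell^2Ja_2$.

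***Regularity of the limiting fields.*** Both $\ell\bar\psi$ and Ψ solve an equation of the form

$$i\dot w=(H+W'+J'|w|^2)w,\qquad 0\le J'\le1,$$

with $J'=J$ or $J'=\Pi$. We bound $\|w\|_{H^2}$ independently of $J'$, following Ref. [12].

The energy bounds $w$ in $H^1$. Differentiating the equation in time shows that $Y=\|\dot w\|$ obeys $\dot Y\le C+2Y\max|w|^2$. The equation itself gives $\|w\|_{H^2}\le C(1+Y+\max|w|)$, and Agmon's inequality reduces this to $\|w\|_{H^2}\le C(1+Y)$. The Brezis-Gallouet inequality then gives $\dot Y\le C(1+Y)\ln(e+Y)$. Thus $Y$ and $\|w\|_{H^2}$ are bounded on $[0,t_*]$.

The field ψ is also bounded in $H^2$, by Duhamel's formula and $\|U\|_{H^2}\le C$.

***Completion of Theorem 1.*** Set $\phi=e^{-iS}\bar\psi$, so that $\phi(0)=\psi(0)$. Equations (6) and (7) give

$$(i\partial_t-H-U)\phi=[e^{-iS},H]\bar\psi-R\phi+\ell^2\phi\,J(|\phi|^2-|\psi|^2).$$

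The commutator consists of the terms $\nabla S\cdot\nabla\bar\psi$, $\bar\psi\nabla^2S$ and $|\nabla S|^2\bar\psi$. Each has norm at most $CP^{-1/2}$, as does $R\phi$. The last term has norm at most $C\|\phi-\psi\|$.

Since $H+U$ generates a unitary evolution, Gronwall's inequality gives $\|\psi-\phi\|\le CP^{-1/2}$. We also have $\|\phi-\bar\psi\|\le CP^{-1/2}$. This proves the first bound in Eq. (8), and Agmon's inequality gives the second. ∎

***Proof of Theorem 2.*** The function $g=\ell^{-2}\mathcal L^{-1}\Pi W$ satisfies $(\mathcal L+\ell^{-2}\Pi)g=\ell^{-2}\Pi V$. Hence $JV=\Pi g$ and $(\Pi-J)V=\Pi W$. The field $\ell\bar\psi$ therefore solves Eq. (9) with $\Pi|\Psi|^2$ replaced by $J|\ell\bar\psi|^2$.

If $w$ vanishes on the walls, then $\Pi w=-\langle w\rangle$ there. The trace inequality gives

$$\langle w\rangle^2\le C\|\Pi w\|\,\|\Pi w\|_{H^1}\le C\ell\big(\|\nabla w\|^2+\ell^{-2}\|\Pi w\|^2\big).$$

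The same bound holds for $\|\Pi w\|^2$, so $G$ has norm at most $C\ell$ on $L^2$. Because $|\Psi|^2\in H^2$ vanishes on the walls,

$$\big\|(\Pi-J)|\Psi|^2\big\|=\big\|\Pi G\mathcal L|\Psi|^2\big\|\le C\ell .$$

Both fields are bounded in $H^2$ uniformly in ℓ. Their difference $d=\ell\bar\psi-\Psi$ thus obeys $\partial_t\|d\|\le C\|d\|+C\ell$, with $d(0)=0$. It follows that $\|d\|\le C\ell$ and $\max|d|\le C\ell^{1/2}$. Adding Eq. (8) proves Eq. (10). ∎

***Proof of Theorem 3.*** A potential $Ue^{iK(x-vt)}$ changes the density of a unit plane wave with wavevector $\mathbf p$ by $-U/[K^2/4-(v-p_x)^2]$. The spectrum (11) has the projection $\nu_0/2P$ on $|p_x|<P$. The diffuse beam therefore responds with $-\chi U$, where

$$\chi(K,v)=\frac{\nu_0}{2PK}\int_{(P-K/2)^2}^{(P+K/2)^2}\frac{ds}{s-v^2}.$$

The collective modes are the zeros of

$$F(K,v)=K^2+\sigma^{-2}+\chi(K,v)+\frac{\rho_0}{K^2/4-v^2}.$$

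The imaginary part of $F$ has the sign of $\operatorname{Im}v^2$, and $F>0$ for $v^2\le0$. All zeros thus have real $v$, so no mode grows exponentially.

For $K<P$, the function $F$ increases from $-\infty$ to $+\infty$ on $K/2<v<P-K/2$. Its single zero there is an undamped phonon, whose speed tends to the solution $c=c_s$ of Eq. (12) as $K\to0$.

Equation (12) gives $c^2\le\rho_0\ell^2$. The hypotheses then imply $c\le P/3$ and $8c^4\le\rho_0$. For $K<2c$, the inequality between logarithmic and geometric means gives

$$\frac{\chi(K,c)}{\chi(0,c)}\le(1-\zeta)^{-1/2},\qquad \zeta=\frac{K^2(P^2+c^2)}{2(P^2-c^2)^2}\le\frac{K^2}{P^2}\le\frac49 .$$

In this range $(1-\zeta)^{-1/2}\le1+\zeta$. Since $\chi(0,c)\le\rho_0/c^2$, we find

$$F(K,c)\le K^2\left[1+\frac{\rho_0}{9c^4}-\frac{\rho_0}{4c^4}\right]<0 .$$

Now take $0\le v<c$ and $0<K\le4P/3$. Then $v<P-K/2$, so χ is real and positive. If $v<K/2$, all terms of $F$ are positive. If $v>K/2$, then $F(K,v)<F(K,c)<0$.

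The total density response to an obstacle is

$$-\frac{(K^2+\sigma^{-2})(F-K^2-\sigma^{-2})}{F}.$$

It is therefore real and finite throughout this range, the singularity at $v=K/2$ being removable. The second-order drag is an integral of the absorptive part of this response, evaluated at phase velocities no larger than the obstacle's speed [14]. It vanishes below $c_s$. ∎
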